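\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A short proof of the universal potential estimates\\ for $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the four universal potential estimates of Nguyen and Phuc (Math. Eng. 5, 2023) for the equation
$$-\operatorname{div}(A(x,\nabla u))=\mu$$
of $p$-Laplace type with $1<p\le 2-1/n$. One argument covers all $1<p<2$, and the only regularity results quoted are standard interior estimates for homogeneous equations. The main step is an interior comparison estimate, obtained by truncating at a median. No mixed norm spaces or maximal functions are needed.
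\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Om\subset\RR^n$, $n\ge2$, be bounded and open, and let $\mu$ be a finite signed measure in $\Om$, extended by zero to $\RR^n$. The subject of this note is the equation
\begin{equation}\label{eq}
-\operatorname{div}(A(x,\nabla u))=\mu\quad\text{in }\Om.
\end{equation}
The field $A:\RR^n\times\RR^n\to\RR^n$ is measurable in $x$, continuous in $\xi$, and $C^1$ in $\xi\neq0$. For some $\Lambda\ge1$ and $1<p<2$ it satisfies
\begin{equation}\label{c1}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad |D_\xi A(x,\xi)|\le\Lambda|\xi|^{p-2},
\end{equation}
\begin{equation}\label{c2}
\langle D_\xi A(x,\xi)\eta,\eta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2
\end{equation}
for all $x,\eta$ and all $\xi\ne0$. As in \cite[Section 2]{NP}, solutions are distributional solutions in $W^{1,p}_{\rm loc}$. Solutions with $\mu=0$ are called $A$-harmonic.

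Pointwise potential bounds for \eqref{eq} go back to Kilpel\"ainen and Mal\'y \cite{KM}. Gradient bounds were proved in \cite{DM1,DM2} for $p>2-\frac1n$, and in \cite{HP2,DZ,HP3} for smaller $p$. Kuusi and Mingione \cite{KM1} placed both kinds of bounds in one scale of oscillation estimates when $p>2-\frac1n$. Nguyen and Phuc \cite{NP} then obtained these \emph{universal} estimates for $1<p\le2-\frac1n$.

The proof in \cite{NP} has two layers. The first is a comparison estimate in a Lebesgue space with exponent below one. For $p>\frac{3n-2}{2n-1}$ it is derived from \cite{HP1}. For the remaining $p$ it is the main theorem of \cite{HP3}, whose proof uses a reverse H\"older inequality for $u$, a Sobolev embedding with mixed norms, and comparison and reverse H\"older inequalities for $\nabla u$ in such norms. (See \cite{BSY,DKM} for later work building on these estimates.) The second layer consists of four bounds for fractional maximal functions, which are then converted into pointwise estimates. Our aim is to replace both layers by a short direct argument.

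We write $Q_r=Q_r(x)=x+(-r,r)^n$ and, following \cite{NP}, we put
$$\ka:=(p-1)^2/2.$$
Only the inequality $0<\ka<p-1$ will matter. For a scalar or vector valued $f$ on a cube $Q$, let
$$\|f\|_{q,Q}:=\Big(\fint_Q|f|^q\,dx\Big)^{1/q},\qquad E(f,Q):=\inf_{c}\|f-c\|_{\ka,Q},$$
where $c$ runs over constants and $q=\infty$ gives the essential supremum. Both $\|\cdot\|_{\ka,Q}$ and $E(\cdot,Q)$ obey the triangle inequality up to a factor $2^{1/\ka}$. They grow at most by the factor $(|Q|/|Q'|)^{1/\ka}$ on passing to a subcube $Q'$. We use these two facts without comment.

The next two lemmas list all the regularity theory that we quote. Neither involves a measure. The cubes in them are concentric, and all constants and exponents depend only on $n,p,\Lambda$.

\begin{lemma}\label{hom1}
There are $q_0>p$ and $\al_0\in(0,1)$ such that every $A$-harmonic $w\in W^{1,p}(Q_r)$ satisfies
\begin{equation}\label{RH}
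\|\nabla w\|_{q_0,Q_{r/2}}\lesssim\|\nabla w\|_{\ka,Q_r},\qquad
\|\nabla w\|_{p,Q_{r/2}}\lesssim r^{-1}E(w,Q_r),
\end{equation}
\begin{equation}\label{DG}
E(w,Q_\rho)\lesssim(\rho/r)^{\al_0}E(w,Q_r),\qquad 0<\rho\le r.
\end{equation}
\end{lemma}

The first inequality is the higher integrability of $\nabla w$; see \cite[Theorem 6.7 and Remark 6.12]{Giu}. The other two are the inequalities of Caccioppoli and De Giorgi, combined with the local bound $\|w-c\|_{\infty,Q_{3r/4}}\lesssim\|w-c\|_{\ka,Q_r}$; see \cite[Chapters 6 and 7]{Giu}.

\begin{lemma}\label{hom2}
There is $\beta_0\in(0,1)$ such that the following holds for every $A$-harmonic $v\in W^{1,p}(Q_r)$. If $A$ does not depend on $x$, then
\begin{equation}\label{Lipv}
\|\nabla v\|_{\infty,Q_{r/2}}\lesssim\|\nabla v\|_{p,Q_r},
\end{equation}
\begin{equation}\label{C1b}
E(\nabla v,Q_\rho)\lesssim(\rho/r)^{\beta_0}E(\nabla v,Q_r),\qquad 0<\rho\le r.
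\end{equation}
If $A$ is $C^1$ in $(x,\xi)$ for $\xi\ne0$ and $|\xi|^{1-p}|D_xA(x,\xi)|$ is bounded, then $v\in C^1(Q_r)$.
\end{lemma}

For this see \cite{DiB,Tol,Man}, and \cite[Theorem 2.1]{DZ} for the form \eqref{C1b}. From now on $\al_0$ and $\beta_0$ are any exponents for which \eqref{DG} and \eqref{C1b} hold. In particular, the thresholds of \cite{NP} are allowed.

The estimates involve the truncated Wolff and Riesz potentials
$${\bf W}^R_{\beta,p}(|\mu|)(x)=\int_0^R\Big[\frac{|\mu|(Q_t(x))}{t^{n-\beta p}}\Big]^{\frac1{p-1}}\frac{dt}{t},\qquad
{\bf I}^R_{\beta}(|\mu|)(x)=\int_0^R\frac{|\mu|(Q_t(x))}{t^{n-\beta}}\frac{dt}{t}.$$
In all four theorems we assume \eqref{c1}--\eqref{c2} with $1<p<2$, that $u$ solves \eqref{eq}, that $Q_R(x_0)\subset\Om$, and that $x,y\in Q_{R/4}(x_0)$. The first one requires no regularity of $A$ in $x$.

\begin{theorem}\label{T1}
Let $u\in C^0(\Om)$ and $\bar\al\in(0,\al_0)$. Then for all $\al\in[0,\bar\al]$,
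\begin{align}\label{main}
|u(x)-u(y)|&\lesssim\Big[{\bf W}^R_{1-\al(p-1)/p,p}(|\mu|)(x)+{\bf W}^R_{1-\al(p-1)/p,p}(|\mu|)(y)\Big]|x-y|^\al\nonumber\\
&\qquad+\|u\|_{\ka,Q_R(x_0)}\Big(\frac{|x-y|}{R}\Big)^\al,
\end{align}
with a constant depending only on $n,p,\Lambda,\bar\al$.
\end{theorem}

Larger exponents require control of the mean oscillation of $A$. With $\overline A_Q(\xi)=\fint_QA(x,\xi)\,dx$, put
$$\Upsilon(A,Q)(x):=\sup_{\xi\ne0}\frac{|A(x,\xi)-\overline A_Q(\xi)|}{|\xi|^{p-1}},\qquad
\om(\rho):=\sup_{y\in\RR^n}\|\Upsilon(A,Q_\rho(y))\|_{2,Q_\rho(y)}.$$

\begin{theorem}\label{T2}
Let $u\in C^0(\Om)$ and $\bar\al\in(0,1)$. There is $\delta=\delta(n,p,\Lambda,\bar\al)>0$ such that, if $\limsup_{\rho\to0}\om(\rho)\le\delta$, then \eqref{main} holds for all $\al\in[0,\bar\al]$, with a constant depending only on $n,p,\Lambda,\bar\al,\om(\cdot),\diam(\Om)$.
\end{theorem}

A Dini condition gives the endpoint $\al=1$.

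\begin{theorem}\label{T3}
Let $u\in C^0(\Om)$ and assume that
\begin{equation}\label{dini}
\int_0^1\om(\rho)\frac{d\rho}{\rho}<\infty.
\end{equation}
Then for all $\al\in[0,1]$,
\begin{align*}
|u(x)-u(y)|&\lesssim\Big[\big({\bf I}^R_{p-\al(p-1)}(|\mu|)(x)\big)^{\frac1{p-1}}+\big({\bf I}^R_{p-\al(p-1)}(|\mu|)(y)\big)^{\frac1{p-1}}\Big]|x-y|^\al\\
&\qquad+\|u\|_{\ka,Q_R(x_0)}\Big(\frac{|x-y|}{R}\Big)^\al,
\end{align*}
with a constant depending only on $n,p,\Lambda,\om(\cdot),\diam(\Om)$.
\end{theorem}

The last theorem concerns the gradient.

\begin{theorem}\label{T4}
Let $u\in C^1(\Om)$ and $\bar\al\in[0,\beta_0)$, and assume that
\begin{equation}\label{dh}
\int_0^1\frac{\om(\rho)}{\rho^{\bar\al}}\frac{d\rho}{\rho}<\infty.
\end{equation}
Then for all $\al\in[0,\bar\al]$,
\begin{align*}
|\nabla u(x)-\nabla u(y)|&\lesssim\Big[\big({\bf I}^R_{1-\al}(|\mu|)(x)\big)^{\frac1{p-1}}+\big({\bf I}^R_{1-\al}(|\mu|)(y)\big)^{\frac1{p-1}}\Big]|x-y|^\al\\
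&\qquad+\|\nabla u\|_{\ka,Q_R(x_0)}\Big(\frac{|x-y|}{R}\Big)^\al,
\end{align*}
with a constant depending only on $n,p,\Lambda,\bar\al,\om(\cdot),\diam(\Om)$.
\end{theorem}

These statements contain the four main theorems of \cite{NP}. There \eqref{dini} and \eqref{dh} are imposed on $\om^{\sigma_1}$ for some $\sigma_1\in(0,1)$, which is more restrictive because $\om\le2\Lambda$. The admissibility of $\sigma_1=1$ in gradient estimates is due to Xu and Zhao \cite{XZ}.

Let us explain where the simplification comes from. If $w$ is the $A$-harmonic replacement of $u$ in a cube, the equation controls the truncations of $u-w$ in a weighted energy. In \cite{HP1,HP3} the weight is removed at the cost of an integral of $|\nabla u|^{2-p}$. For $p\le\frac{3n-2}{2n-1}$ this power is not integrable for the fundamental solution, which is why mixed norms appear in \cite{HP3}. We pay with $\nabla w$ instead, and only on interior subcubes, where \eqref{RH} makes the exponent irrelevant. On a subcube $u-w$ has no boundary condition, so we truncate it around its median. The resulting term in $\nabla w$ has the power $2-p<1$ and can be absorbed. This gives the comparison, Poincar\'e and Caccioppoli inequalities at once (Proposition \ref{comp}). The maximal functions are then avoided by summing oscillations with the weights $r^{-\al}$, which is automatically uniform down to $\al=0$.

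The other ingredients are borrowed, although we prove them. Weak type bounds by truncation go back to \cite{B6}. Lemma \ref{absorb} is a version of Simon's absorption lemma \cite{Sim}. Comparison in two steps, followed by summation over shrinking cubes, is the scheme of \cite{DM1,DM2,KM1}, and oscillations with exponent below one were used in \cite{DK,HP2,DZ,NP}. Lemma \ref{freeze} is of the type found in \cite{KM1,XZ}. The a priori estimate in Lemma \ref{lip} follows \cite{XZ} and its linear model \cite{DK}.

A reader interested only in Theorem \ref{T1} may skip Lemmas \ref{freeze} and \ref{lip}.

\section{Interior comparison and Poincar\'e type inequalities}

In this section implicit constants depend only on $n,p,\Lambda$. For $h,d\ge0$ set
$$g(h,d):=(h+d)^{p-2}d^2,\qquad g(0,0):=0.$$
Integrating \eqref{c2} along a segment and using $p<2$, we have
\begin{equation}\label{mono}
\langle A(x,\xi+\eta)-A(x,\xi),\eta\rangle\ge\Lambda^{-1}g(|\xi|,|\eta|).
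\end{equation}
Let $h,d\in L^p(Q)$ be nonnegative and put $J=\fint_Qg(h,d)\,dx$. By H\"older's inequality, $\|d\|_{p,Q}^2\le J\,\|h+d\|_{p,Q}^{2-p}$. Distinguishing whether or not $\|d\|_{p,Q}\ge\|h\|_{p,Q}$, we get
\begin{equation}\label{unweight}
\|d\|_{p,Q}\lesssim J^{1/p}+\big(J\,\|h\|_{p,Q}^{2-p}\big)^{1/2}.
\end{equation}
We shall often use Young's inequality in the form
\begin{equation}\label{young}
aH^{2-p}\le\ep H+C_\ep\,a^{\frac1{p-1}},\qquad a,H\ge0,\quad\ep>0.
\end{equation}

Fix a solution $u$ of \eqref{eq} and a cube $Q_r=Q_r(x)\Subset\Om$. Let $w$ be the $A$-harmonic function in $u+W^{1,p}_0(Q_r)$, and put $z=u-w$.

\begin{lemma}\label{median}
Let $Q=Q_s(y)\subset Q_r$ and $a=|\mu|(Q_r)/s^{n-1}$. Then
$$s^{-1}E(z,Q)+\|\nabla z\|_{\ka,Q}\lesssim D:=a^{\frac1{p-1}}+a\,\|\nabla w\|_{p,Q}^{2-p}.$$
\end{lemma}

\begin{proof}
We may assume $a>0$, since otherwise $z=0$. Let $c$ be a median of $z$ in $Q$. For $k>0$ put $T_k(t)=\max\{-k,\min\{t,k\}\}$ and $z_k=T_k(z-c)$. The function $z_k-T_k(-c)$ lies in $W^{1,p}_0(Q_r)$ and is bounded by $2k$, so it is a $W^{1,p}$ limit of functions in $C_0^\infty(Q_r)$ with the same bound. Testing the equations for $u$ and $w$ with these, and using \eqref{mono}, we obtain
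$$\int_{Q_r}g(|\nabla w|,|\nabla z_k|)\,dx\le2\Lambda k\,|\mu|(Q_r).$$
Take $k=tsD$ with $t\ge1$. The average of the integrand over $Q$ is then $\lesssim taD$. Since $a\le D^{p-1}$ and $a\|\nabla w\|_{p,Q}^{2-p}\le D$, inequality \eqref{unweight} gives $\|\nabla z_k\|_{p,Q}\lesssim t^{1/p}D$. As $0$ is a median of $z_k$ in $Q$, the usual Poincar\'e inequality yields
$$\big\|s^{-1}|z_k|+|\nabla z_k|\big\|_{p,Q}\lesssim t^{1/p}D.$$
Let $Z=s^{-1}|z-c|+|\nabla z|$. The function inside the last norm equals $Z$ a.e. on $\{|z-c|<k\}$, and is at least $tD$ elsewhere. Hence, by Chebyshev's inequality,
$$|Q\cap\{Z\ge tD\}|\lesssim t^{1-p}|Q|,\qquad t\ge1.$$
Since $\ka<p-1$, integration against $t^{\ka-1}dt$ gives $\|Z\|_{\ka,Q}\lesssim D$.
\end{proof}

The next lemma will remove $\nabla w$ from the right-hand side.

\begin{lemma}\label{absorb}
Let $1\le q\le\infty$, $b\ge n/q$, $B\ge0$ and $f\in L^q(Q_r)$. Suppose that, with $\ep=3^{-b}/2$,
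$$\|f\|_{q,Q_{s/2}(y)}\le\ep\|f\|_{q,Q_s(y)}+(r/s)^bB\qquad\text{whenever }Q_s(y)\subset Q_r.$$
Then $\|f\|_{q,Q_{r/2}}\le2\cdot3^bB$.
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $(s/r)^b\|f\|_{q,Q_{s/2}(y)}$ over all $Q_s(y)\subset Q_r$. It is finite because $b\ge n/q$. Cut $Q_{s/2}(y)$ into $3^n$ equal cubes, and let $Q_{s/6}(y')$ be one on which the norm of $f$ is largest. Since $Q_{2s/3}(y')\subset Q_s(y)$,
$$\|f\|_{q,Q_{s/2}(y)}\le\|f\|_{q,Q_{s/6}(y')}\le\ep\|f\|_{q,Q_{s/3}(y')}+(3r/s)^bB\le(3r/s)^b(\ep S+B).$$
Thus $S\le S/2+3^bB$.
\end{proof}

We now set
\begin{equation}\label{lambda}
m:=\frac{|\mu|(Q_r)}{r^{n-1}},\qquad
\la:=\min\big\{r^{-1}E(u,Q_r),\ \|\nabla u\|_{\ka,Q_r}\big\}+m^{\frac1{p-1}}.
\end{equation}

\begin{proposition}\label{comp}
With this notation,
\begin{align}
\|\nabla w\|_{p,Q_{r/2}}&\lesssim\la,\label{wb}\\
r^{-1}E(u-w,Q_{r/2})+\|\nabla u-\nabla w\|_{\ka,Q_{r/2}}&\lesssim m\la^{2-p},\label{uw}\\
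r^{-1}E(u,Q_{r/2})+\|\nabla u\|_{\ka,Q_{r/2}}&\lesssim\la.\label{PC}
\end{align}
\end{proposition}

\begin{proof}
Let $Q=Q_s(y)\subset Q_r$ and $b=1+n/\ka$. We apply both inequalities in \eqref{RH} to $w=u-z$ on $Q$, and then Lemma \ref{median}:
$$\|\nabla w\|_{p,Q_{s/2}(y)}\lesssim\min\big\{s^{-1}E(u,Q),\|\nabla u\|_{\ka,Q}\big\}+a^{\frac1{p-1}}+a\|\nabla w\|_{p,Q}^{2-p}.$$
Here $a=(r/s)^{n-1}m$, so each of the first two terms is at most $(r/s)^b\la$. By \eqref{young},
$$\|\nabla w\|_{p,Q_{s/2}(y)}\le\ep\|\nabla w\|_{p,Q_s(y)}+C_\ep(r/s)^b\la$$
for any $\ep>0$, and Lemma \ref{absorb} gives \eqref{wb}. Next note that $m^{\frac1{p-1}}\le m\la^{2-p}\le\la$. Thus \eqref{uw} follows from \eqref{wb} and Lemma \ref{median} with $Q=Q_{r/2}$. Finally, \eqref{PC} follows from \eqref{wb}, \eqref{uw} and Poincar\'e's inequality for $w$.
\end{proof}

Because of the minimum in \eqref{lambda}, estimate \eqref{PC} is both a Poincar\'e and a Caccioppoli inequality for $u$ in $L^\ka$. We also need to compare two homogeneous equations.

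\begin{lemma}\label{freeze}
Let $w\in W^{1,p}(Q)$ be any $A$-harmonic function in a cube $Q=Q_s$. Let $\tilde A$ satisfy \eqref{c1}--\eqref{c2}, and let $v\in w+W^{1,p}_0(Q)$ be $\tilde A$-harmonic. Put $\Theta=|A(x,\nabla w)-\tilde A(x,\nabla w)|/|\nabla w|^{p-1}$, with $\Theta=0$ where $\nabla w=0$. Then
\begin{equation}\label{fr1}
\|\nabla v-\nabla w\|_{p,Q}^2\lesssim\|\nabla w\|_{p,Q}^{2-p}\fint_Q\Theta^2|\nabla w|^p\,dx.
\end{equation}
In particular, if $\tilde A=\overline A_Q$ and $\nabla w\in L^q(Q)$ with $p<q\le\infty$, then
\begin{equation}\label{fr2}
\|\nabla v-\nabla w\|_{p,Q}\lesssim\om(s)^{1-p/q}\|\nabla w\|_{q,Q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=|\nabla w|$, $d=|\nabla v-\nabla w|$, $g=g(h,d)$ and $J=\fint_Qg\,dx$. Testing both equations with $v-w$ and using \eqref{mono} for $\tilde A$, we get $J\lesssim\fint_Q\Theta h^{p-1}d\,dx$. The pointwise form of \eqref{unweight} and Young's inequality give
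$$\Theta h^{p-1}d\lesssim\Theta h^{p-1}g^{1/p}+\Theta h^{p/2}g^{1/2}\le\ep g+C_\ep\big(\Theta^{\frac p{p-1}}+\Theta^2\big)h^p.$$
As $\Theta\le2\Lambda$ and $\frac p{p-1}>2$, we conclude that $J\lesssim\fint_Q\Theta^2h^p\,dx\lesssim\|h\|_{p,Q}^p$. Hence $J^{2/p}\lesssim J\|h\|_{p,Q}^{2-p}$, and \eqref{unweight} gives \eqref{fr1}. If $\tilde A=\overline A_Q$, then $\Theta\le\Upsilon(A,Q)\le2\Lambda$. H\"older's inequality then bounds the average in \eqref{fr1} by $C\om(s)^{2(1-p/q)}\|h\|_{q,Q}^p$, which proves \eqref{fr2}.
\end{proof}

\section{Oscillation bounds on shrinking cubes}

Given $r_0>0$ and $\theta\in(0,1/2]$, we write $r_j=\theta^jr_0$ and $Q^j=Q_{r_j}(x)$.

\begin{lemma}\label{chain}
Let $f$ be scalar or vector valued and of class $L^\ka$ on the cubes below, and put $e_j(x)=E(f,Q_{r_j}(x))$. Let $0\le l\le k$. The following hold with constants depending only on $n,\ka,\theta$.
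\begin{itemize}
\item[\rm(i)] $\|f\|_{\ka,Q^k}\lesssim\|f\|_{\ka,Q^l}+\sum_{j=l}^ke_j(x)$.
\item[\rm(ii)] If $f$ is continuous at $x$ and $y$, and $|x-y|_\infty:=\max_i|x_i-y_i|\le r_l$, then
$$|f(x)-f(y)|\lesssim\sum_{j\ge l}\big(e_j(x)+e_j(y)\big).$$
\item[\rm(iii)] If $0\le\al\le\bar\al\le1$, $b_j\ge0$, and $e_{j+1}(x)\le\frac12\theta^{\bar\al}e_j(x)+b_j$ for all $j\ge l$, then
$$\sum_{j=l}^kr_j^{-\al}e_j(x)\lesssim r_l^{-\al}e_l(x)+\sum_{j=l}^{k-1}r_j^{-\al}b_j.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_j=c_j(x)$ attain the infimum defining $e_j(x)$. Averaging
$$|c_{j+1}-c_j|^\ka\le|f-c_{j+1}|^\ka+|f-c_j|^\ka$$
over $Q^{j+1}$ gives $|c_{j+1}-c_j|\lesssim e_j(x)$. In the same way, $|c_j-c|\lesssim\|f-c\|_{\ka,Q^j}$ for every constant $c$. Taking $c=0$ and telescoping, we get (i).

Taking $c=f(x)$ shows that $c_j(x)\to f(x)$, and likewise $c_j(y)\to f(y)$. The set $Q_{r_l}(x)\cap Q_{r_l}(y)$ has measure at least $r_l^n$, and averaging over it gives $|c_l(x)-c_l(y)|\lesssim e_l(x)+e_l(y)$. Telescoping again proves (ii).

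For (iii), sum the inequalities $r_{j+1}^{-\al}e_{j+1}\le\frac12r_j^{-\al}e_j+\theta^{-1}r_j^{-\al}b_j$ over $l\le j<k$ and absorb.
\end{proof}

For cubes $Q'\subset Q$ we have $\Upsilon(A,Q')\le\Upsilon(A,Q)+\fint_{Q'}\Upsilon(A,Q)\,dx$. Therefore
\begin{equation}\label{doub}
\om(\rho)\le C(n)\,\om(t),\qquad\rho\le t\le4\rho.
\end{equation}
Since the intervals $(r_j,2r_j)$ are disjoint, it follows that
\begin{equation}\label{sumom}
\sum_{j\ge0}r_j^{-\al}\om(r_j)\lesssim\int_0^{2r_0}\frac{\om(t)}{t^\al}\frac{dt}{t},\qquad0\le\al\le1.
\end{equation}

The next lemma is needed only for Theorems \ref{T3} and \ref{T4}.

\begin{lemma}\label{lip}
Let $Q_r\subset\Om$, and let $w\in W^{1,p}(Q_r)$ be $A$-harmonic. If $\nabla w$ is bounded on $Q_s=Q_s(y)\subset Q_r$ and $0<\theta\le1$, then
\begin{equation}\label{stepw}
E(\nabla w,Q_{\theta s})\le C\theta^{\beta_0}E(\nabla w,Q_s)+C\theta^{-n/\ka}\om(s)\|\nabla w\|_{\infty,Q_s},
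\end{equation}
where $C=C(n,p,\Lambda)$. If \eqref{dini} holds, then, without any boundedness assumption,
\begin{equation}\label{Lipw}
\|\nabla w\|_{\infty,Q_{r/2}}\lesssim\|\nabla w\|_{p,Q_r},
\end{equation}
with a constant depending only on $n,p,\Lambda,\om(\cdot),\diam(\Om)$.
\end{lemma}

\begin{proof}
To get \eqref{stepw}, apply \eqref{C1b} to the $\overline A_{Q_s}$-harmonic function $v\in w+W^{1,p}_0(Q_s)$, and bound $\nabla v-\nabla w$ by \eqref{fr2} with $q=\infty$.

We first prove \eqref{Lipw} for $w\in C^1(Q_r)$. After covering $Q_{r/2}$ by smaller cubes, we may suppose that $\nabla w$ is bounded on $Q_r$ and that $\int_0^r\om(t)\,dt/t$ is smaller than a constant depending only on $n,p,\Lambda$. Fix $\theta\le1/2$ with $C\theta^{\beta_0}\le1/2$ in \eqref{stepw}. Given $Q_s(y)\subset Q_r$, apply Lemma \ref{chain}(i) and (iii) to $\nabla w$ at each point of $Q_{s/2}(y)$, with $r_0=s/2$, $l=0$ and $\al=\bar\al=0$. Letting $k\to\infty$ and using \eqref{sumom}, we find
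$$\|\nabla w\|_{\infty,Q_{s/2}(y)}\le C\Big(\frac rs\Big)^{n/p}\|\nabla w\|_{p,Q_r}+C\|\nabla w\|_{\infty,Q_s(y)}\int_0^r\om(t)\frac{dt}{t}.$$
Now Lemma \ref{absorb} with $q=\infty$ and $b=n/p$ gives \eqref{Lipw}. Only an upper bound for the function $\om$ was used.

In general, let $A_\tau$ be a standard mollification of $A$ in $x$. It satisfies \eqref{c1}--\eqref{c2}, and by Minkowski's inequality its modulus of mean oscillation is at most $\om$. The $A_\tau$-harmonic functions $w_\tau\in w+W_0^{1,p}(Q_r)$ are $C^1$ by Lemma \ref{hom2}, so they satisfy \eqref{Lipw} uniformly in $\tau$. For a.e. $x$ we have $A_\tau(x,\xi)\to A(x,\xi)$ as $\tau\to0$, first for rational $\xi$, and then for all $\xi$ by \eqref{c1}. By \eqref{fr1} and dominated convergence, $\nabla w_\tau\to\nabla w$ in $L^p(Q_r)$. Thus \eqref{Lipw} passes to the limit.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

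The following setting is common to all four theorems. Fix $x\in Q_{R/4}(x_0)$ and take $r_0=R/2$, so that $Q^0\Subset Q_R(x_0)$. The ratio $\theta\le1/8$ will be chosen independently of $x$, $R$ and $\al$. Let $m_j$, $\la_j$ and $w_j$ be the objects $m$, $\la$ and $w$ of Proposition \ref{comp} for the cube $Q^j$, and put
$$E_j=E(u,Q^j),\qquad F_j=E(\nabla u,Q^j).$$
Integrating over the disjoint intervals $(r_j,2r_j)\subset(0,R)$, we have, uniformly in $\al\in[0,1]$,
\begin{equation}\label{sumW}
\sum_{j\ge0}r_j^{1-\al}m_j^{\frac1{p-1}}\lesssim{\bf W}^R_{1-\al(p-1)/p,p}(|\mu|)(x),
\end{equation}
\begin{equation}\label{sumI}
\sum_{j\ge0}r_j^{(1-\al)(p-1)}m_j\lesssim{\bf I}^R_{p-\al(p-1)}(|\mu|)(x),\qquad
\sum_{j\ge0}r_j^{-\al}m_j\lesssim{\bf I}^R_{1-\al}(|\mu|)(x).
\end{equation}

Let $f=u$, or $f=\nabla u$ in Theorem \ref{T4}. Let $P(x)$ be the potential term at $x$ in the theorem under consideration. It suffices to prove that
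\begin{equation}\label{goal}
\sum_{j\ge l}E(f,Q^j)\lesssim r_l^\al\big[P(x)+R^{-\al}\|f\|_{\ka,Q^0}\big]\qquad\text{for all }l\ge0.
\end{equation}
Indeed, for distinct $x,y\in Q_{R/4}(x_0)$ there is $l\ge0$ with $r_{l+1}<|x-y|_\infty\le r_l$. Then Lemma \ref{chain}(ii), together with \eqref{goal} at $x$ and at $y$, gives the theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof and the next, $C$ and $C_1$ depend only on $n,p,\Lambda$. By \eqref{DG}, Poincar\'e's inequality and \eqref{wb},
\begin{equation}\label{decw}
E(w_j,Q^{j+1})\le C\theta^{\gamma}r_j\la_j
\end{equation}
with $\gamma=\al_0$. We combine this with \eqref{uw}, \eqref{young}, and the bound $r_j\la_j\le E_j+r_jm_j^{1/(p-1)}$:
\begin{equation}\label{stepu}
E_{j+1}\le C\theta^\gamma r_j\la_j+C_\theta\,r_jm_j\la_j^{2-p}\le C_1\theta^\gamma E_j+C_\theta'\,r_jm_j^{\frac1{p-1}}.
\end{equation}
Since $\gamma>\bar\al$, we can fix $\theta$ with $C_1\theta^\gamma\le\frac12\theta^{\bar\al}$. Lemma \ref{chain}(iii) and \eqref{sumW} give
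\begin{equation}\label{sumE}
\sum_{j\ge0}r_j^{-\al}E_j\lesssim R^{-\al}E_0+{\bf W}^R_{1-\al(p-1)/p,p}(|\mu|)(x).
\end{equation}
This implies \eqref{goal}, because $r_j\le r_l$ for $j\ge l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We show that \eqref{decw} holds with $\gamma=1$ at small scales. Let $Q=Q_{r_j/4}(x)$ and $\sigma=1-p/q_0$, and let $v\in w_j+W^{1,p}_0(Q)$ be $\overline A_Q$-harmonic. By \eqref{fr2}, \eqref{RH} and \eqref{wb},
$$\|\nabla v-\nabla w_j\|_{p,Q}\le C\om(r_j/4)^\sigma\la_j.$$
Hence $\|\nabla v\|_{p,Q}\le C\la_j$, and \eqref{Lipv} gives $|\nabla v|\le C\la_j$ on $Q^{j+1}\subset Q_{r_j/8}(x)$. By Poincar\'e's inequality,
$$E(w_j,Q^{j+1})\le C\theta r_j\|\nabla w_j\|_{p,Q^{j+1}}\le C\theta r_j\big[1+\theta^{-n/p}\om(r_j/4)^\sigma\big]\la_j.$$
So \eqref{decw} and \eqref{stepu} hold with $\gamma=1$ whenever $\om(r_j/4)^\sigma\le\theta^{n/p}$.

Fix $\theta$ with $C_1\theta\le\frac12\theta^{\bar\al}$, and define $\delta$ by $(2\delta)^\sigma=\theta^{n/p}$. Then \eqref{stepu} holds for all $j\ge j_0$, where $j_0$ depends only on $\theta,\delta,\om(\cdot),\diam(\Om)$. Apply Lemma \ref{chain}(iii) with $l=j_0$, and use the trivial bound $r_j^{-\al}E_j\lesssim R^{-\al}E_0$ for $j\le j_0$. This gives \eqref{sumE} again.
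\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

We keep the setting of the previous section. We assume \eqref{dini}, which is implied by \eqref{dh}, and we put $\bar\al=0$ in the case of Theorem \ref{T3}.

By \eqref{Lipw} and \eqref{wb}, $|\nabla w_j|\lesssim\la_j$ on $Q_{r_j/4}(x)$. Apply \eqref{stepw} on this cube, with $4\theta$ in place of $\theta$, and pass from $w_j$ to $u$ by \eqref{uw}. In view of \eqref{doub}, this gives
\begin{equation}\label{stepF}
F_{j+1}\le C_2\theta^{\beta_0}F_j+C_\theta\big[m_j\la_j^{2-p}+\om(r_j)\la_j\big].
\end{equation}
Here $C_2=C_2(n,p,\Lambda)$, while $C_\theta$ may also depend on $\om(\cdot)$ and $\diam(\Om)$. We fix $\theta$ with $C_2\theta^{\beta_0}\le\frac12\theta^{\bar\al}$.

\begin{lemma}\label{lam}
Let $S_k=m_0+\dots+m_k$. Then $\la_k\lesssim\la_0+S_k^{\frac1{p-1}}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Put $M_k=\max_{j\le k}\la_j$. By \eqref{PC}, $F_1\le\|\nabla u\|_{\ka,Q^1}\lesssim\la_0$. For $1\le i\le k$, we use \eqref{stepF} and Lemma \ref{chain}(i) and (iii), with $l=1$ and $\al=0$, to get
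$$\la_i\le\|\nabla u\|_{\ka,Q^i}+m_i^{\frac1{p-1}}\lesssim\la_0+S_kM_k^{2-p}+\sum_{j<k}\om(r_j)M_j+S_k^{\frac1{p-1}}.$$
The resulting bound is trivial for $i=0$. Take the maximum over $i$ and absorb $S_kM_k^{2-p}$ by \eqref{young}:
$$M_k\le C\Big(\la_0+S_k^{\frac1{p-1}}\Big)+C\sum_{j<k}\om(r_j)M_j.$$
As $S_k$ is nondecreasing, induction on $k$ gives
$$M_k\le C\Big(\la_0+S_k^{\frac1{p-1}}\Big)\prod_{j<k}\big(1+C\om(r_j)\big).$$
The product is bounded by \eqref{sumom} and \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{PC}, $E_k\lesssim r_k\la_{k-1}$ for $k\ge1$. Since $\la_0\le E_0/r_0+m_0^{1/(p-1)}$, Lemma \ref{lam} yields
$$E_k\lesssim\frac{r_k}{r_0}E_0+r_kS_k^{\frac1{p-1}},\qquad k\ge0.$$
We sum over $k\ge l$. The first terms contribute at most $2(r_l/r_0)^\al E_0$. For the second terms, Minkowski's inequality with exponent $\frac1{p-1}>1$ gives
$$\Big(\sum_{k\ge l}r_kS_k^{\frac1{p-1}}\Big)^{p-1}\le\sum_{j\ge0}m_j\Big(\sum_{k\ge\max\{j,l\}}r_k\Big)^{p-1}\le\sum_{j\ge0}m_j\big(2r_l^\al r_j^{1-\al}\big)^{p-1}.$$
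By \eqref{sumI}, the last sum is $\lesssim r_l^{\al(p-1)}{\bf I}^R_{p-\al(p-1)}(|\mu|)(x)$. This proves \eqref{goal} uniformly in $\al\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put
$$M=\big({\bf I}^R_{1-\al}(|\mu|)(x)\big)^{\frac1{p-1}}+R^{-\al}\|\nabla u\|_{\ka,Q^0}.$$
By \eqref{sumI}, $\sum_jr_j^{-\al}m_j\lesssim M^{p-1}$. Since $R\le\diam(\Om)$, it follows that $S_k\lesssim M^{p-1}$ and $\la_0\lesssim M$. So $\la_k\lesssim M$ for all $k$, by Lemma \ref{lam}. Now \eqref{stepF} and Lemma \ref{chain}(iii) give
$$\sum_{j\ge0}r_j^{-\al}F_j\lesssim R^{-\al}F_0+M^{2-p}\sum_{j\ge0}r_j^{-\al}m_j+M\sum_{j\ge0}r_j^{-\al}\om(r_j)\lesssim M.$$
In the last step we used \eqref{sumom} and \eqref{dh}, which bound the final sum uniformly in $\al\in[0,\bar\al]$. This implies \eqref{goal} for $f=\nabla u$.
\end{proof}

\begin{remark}
Continuity of $u$ or $\nabla u$ was used only for the convergence $c_j(x)\to f(x)$ in Lemma \ref{chain}. Without it, the four estimates still hold whenever $x$ and $y$ are Lebesgue points of $u$, respectively of $\nabla u$.
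\end{remark}

\begin{remark}
Proposition \ref{comp} controls $u-w$ only on an inner cube and up to an additive constant, which is all that Theorems \ref{T1}--\ref{T4} require. We do not reprove the estimate on the whole cube in \cite[Theorem 1.2]{HP3}, or its boundary version.
\end{remark}

\end{document}
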